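\documentclass[prd,aps,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\def\p{\partial}
\def\scri{{\mathscr I^+}}
\def\Rm{R_{\rm max}}

\begin{document}

\title{Asymptotically null slices at late times:
error bounds and optimality of $n=1$ stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the numerical error in evolutions of the wave equation on
asymptotically null slices of Schwarzschild and subextremal
Reissner-Nordstr\"om spacetime, with no symmetry assumed for the
field. We use a Galerkin method with $N$ radial degrees of freedom per
multipole on the grids $\Delta R\sim R^n$ of Calabrese, Gundlach and
Hilditch. For $n=1$ and analytic data on hyperboloidal slices the
error is at most $Ce^{-c\sqrt N}$, uniformly from the horizon to
$\scri$ and for all $t\ge0$. If the solution has a power-law tail, no
linear scheme with time-independent coefficients can improve on this
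rate, apart from the constants. For every $n\ne1$, and for a single
spectral domain, the same error decreases no faster than a power of
$N$. With a polynomial degree that grows logarithmically, the tail is
lost at a time equal, up to logarithms, to the radius of the outermost
finite node. This time is $N^{1/|n-1|+o(1)}$ for $n\ne1$, and
exponentially large in $\sqrt N$ for $n=1$.
\end{abstract}

\maketitle


\section{Introduction}

A perturbed black hole emits a burst of radiation, rings down, and
then decays with a power-law tail \cite{Price}. A simulation on slices
that reach future null infinity $\scri$ can follow all three stages
without an artificial outer boundary. The tail, however, is made by
backscatter at ever larger radius, and any fixed grid eventually fails
to resolve it. One would like to know when this happens, and which
grid postpones it for longest.

Calabrese, Gundlach and Hilditch \cite{CGH} introduced a family of
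asymptotically null coordinates in which the grid spacing grows with
the area radius as $\Delta R\sim R^n$. They showed that the
Courant-Friedrichs-Lewy (CFL) condition can be met for $0<n\le2$. In
tests with the spherical wave equation they found that the tail
survives for a time that depends strongly on $n$, and they favoured
$n=1$ as a compromise. They also proposed using $n=1$ out to a large
radius and $n=2$ from there to $\scri$. These conclusions about
accuracy were empirical.

Since then the hyperboloidal case $n=2$, with $\scri$ at a fixed
coordinate location \cite{Zenginoglu}, has become standard. Its
rigorous numerical analysis has concentrated on stability.
Summation-by-parts schemes with a discrete energy balance exist on
Minkowski spacetime in spherical symmetry \cite{SBP1} and in 3D
\cite{SBP2}, and on static spherical backgrounds \cite{SBP3}. But
stability allows the error to grow while the signal decays, and so it
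does not show that a tail is correct.

Spectral methods reproduce tails accurately in practice \cite{Ansorg},
and it has been observed that non-convergent eigenvalues of the
discrete operator imitate the branch cut that causes them
\cite{Besson,Biorthogonal}. The solution is known to steepen near
$\scri$ at late times. On Minkowski spacetime the steepening has
recently been removed by time-dependent, homothetic coordinates
\cite{Homothetic}. The evidence in these works is numerical.

An alternative is to keep a boundary at finite radius and approximate
the exact radiation condition there. In flat spacetime, error bounds
with logarithmic cost in the tolerance are known
\cite{AGH,HagstromWarburton}. On Schwarzschild the corresponding
kernels are compressed numerically \cite{Lau,Bishoyi}. For none of
these methods do we know of an error bound on a black hole spacetime
that holds uniformly up to $\scri$ and for all times, or of a proof of
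how long the tail survives.

In this paper we give both, and show that the rate of convergence we
obtain is optimal. In Sect.~\ref{section:analysis} we prove that up to
time $1/\epsilon$ an analytic solution has a radius of analyticity in
the coordinate $\ln(1/R+\epsilon)$ which does not depend on
$\epsilon$. This singles out $n=1$. In Sect.~\ref{section:error} we
derive an error bound for finite times, Eq.~(\ref{finite}), and for
all times, Eq.~(\ref{rootexp}). We then find the lifetime of the tail
for each $n$, Eq.~(\ref{lifetime}), and a lower bound on the error of
any stationary linear scheme, Eq.~(\ref{lower}). We conclude in
Sect.~\ref{section:conclusions}. All results are analytical, and we
report no simulations.


\section{Mathematical analysis}
\label{section:analysis}

\subsection{Slices in Reissner-Nordstr\"om spacetime}

We put the event horizon at $R=1$ and write $x=1/R$. The metric is
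\begin{equation}
ds^2=-D\,dT^2+D^{-1}dR^2+R^2d\Omega^2,\qquad D=(1-x)(1-\mu x),
\end{equation}
where $0\le\mu<1$, and $\mu=0$ is Schwarzschild. We define a new time by
\begin{equation}
\label{slices}
t=T-F(R),\qquad \frac{dF}{dR}=\frac HD,\qquad
H=1-\frac{2(1+\lambda)x^2}{x+\lambda},\qquad 0<\lambda\le1 .
\end{equation}
The slices run from $\scri$, where $x=0$ and $H=1$, to the future
horizon, where $x=1$ and $H=-1$. In \cite{CGH} a slicing has exponent
$n$ if $1-H\sim R^{-n}$. Thus $\lambda=1$ gives ordinary hyperboloidal
slices, while a small $\lambda$ gives $n=1$ slices that switch to
$n=2$ at $R\sim1/\lambda$.

Let $\nabla^a\nabla_a\phi=0$, and expand
$\Psi\equiv R\phi=\sum\psi_{\ell m}Y_{\ell m}$ in real orthonormal
spherical harmonics. We usually drop the indices. A dot denotes $\p_t$
and a prime $\p_x$. With
\begin{equation}
P=x^2D,\qquad V=\ell(\ell+1)-xD',
\end{equation}
the tortoise derivative at fixed $T$ is $-(P\p_x+H\p_t)$, and each
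multipole obeys
\begin{equation}
\label{factored}
\ddot\psi-(P\p_x+H\p_t)^2\psi+PV\psi=0 .
\end{equation}
Division by $P$ gives
\begin{equation}
\label{wave}
W\ddot\psi-2H\dot\psi'-H'\dot\psi-(P\psi')'+V\psi=0,\qquad
W=\frac{1-H^2}{P}
=\frac{4(1+\lambda)[\lambda+(1+\lambda)x]}{(x+\lambda)^2(1-\mu x)} .
\end{equation}
On $0\le x\le1$ the coefficients satisfy
\begin{gather}
\label{coeff1}
2\le\frac4{x+\lambda}\le W\le\frac{16}{(1-\mu)(x+\lambda)},\qquad
|H'|\le4,\qquad -D'\ge1-\mu,\\
\label{coeff2}
1+H\ge2(1-x),\qquad 1-H\ge2x^2,\qquad
P\ge x^2(1-x)^2,\qquad V\ge(1-\mu)x .
\end{gather}
The outgoing and ingoing speeds of light $dx/dt$ are $c_+=-P/(1-H)$
and $c_-=P/(1+H)$. Both are smooth on $[0,1]$, they are distinct, and
neither points into the interval at its ends. No boundary conditions
are needed, and smooth data give a solution that is smooth up to both
boundaries.

We always assume that $\Psi$ and $\dot\Psi$ at $t=0$ are given smooth
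functions on $[0,1]\times S^2$. We call these data {\em analytic} if,
for some $A,\rho>0$, their multipoles are holomorphic within distance
$\rho$ of $[0,1]$ and there obey
\begin{equation}
\label{data}
|\psi_{\ell m}(0,z)|+|\dot\psi_{\ell m}(0,z)|\le Ae^{-\rho\ell}.
\end{equation}
The letters $C$, $c$ and $K$ denote positive constants that may change
from line to line. In this section and the appendices they depend only
on $\mu$ and $\rho$.

\subsection{Energy}

Let $\|\cdot\|$ be the norm of $L^2(0,1)$, and define
\begin{equation}
(u,v)_W=\int_0^1Wuv\,dx,\quad
(u,v)_*=\int_0^1(Pu'v'+Vuv)\,dx,\quad
b(u,v)=-\int_0^1(2Hu'+H'u)v\,dx .
\end{equation}
The first two are inner products, with norms $\|\cdot\|_W$ and
$\|\cdot\|_*$. Note that $b(v,v)=v(0)^2+v(1)^2\ge0$. The energy is
\begin{equation}
E[\psi]=\tfrac12\|\dot\psi\|_W^2+\tfrac12\|\psi\|_*^2
=\int_0^1{\cal H}\,dx,\qquad
{\cal H}=\tfrac12(W\dot\psi^2+P\psi'^2+V\psi^2).
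\end{equation}
Its sum $E[\Psi]$ over multipoles is the Killing energy of $\phi$ on
the slice. From (\ref{wave}),
$\dot{\cal H}=(H\dot\psi^2+P\psi'\dot\psi)'$, and so $E$ does not
increase.

The energy also gives a pointwise bound. Let $x=\xi(t)$ be an ingoing
or an outgoing light ray, and $d\psi/dt$ the derivative along it.
Completing the square in the flux through the ray gives, respectively,
\begin{equation}
\frac d{dt}\int_\xi^1{\cal H}\,dx\le-\frac{1+H}2
\left(\frac{d\psi}{dt}\right)^2,\qquad
\frac d{dt}\int_0^\xi{\cal H}\,dx\le-\frac{1-H}2
\left(\frac{d\psi}{dt}\right)^2 .
\end{equation}
We call $x\le1/2$ the outer region and $x\ge1/2$ the inner region.
Followed into the past, ingoing rays remain in the outer region, where
$1+H\ge1$, and outgoing rays remain in the inner region, where
$1-H\ge1/2$. Every point is therefore joined to $t=0$ by a ray on
which $\int(d\psi/dt)^2dt\le4E[\psi](0)$. Hence
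\begin{equation}
\label{pointwise}
|\psi(t,x)|\le\max|\psi(0,\cdot)|+2\sqrt{t\,E[\psi](0)} .
\end{equation}

\subsection{Radial derivatives at late times}

We now take analytic data, fix $0<\epsilon\le\lambda$, and bound all
derivatives for $0\le t\le1/\epsilon$. Each radial derivative adds a
damping term to a transport equation along the rays just used. At the
horizon this is the red-shift effect \cite{RedShift}. Related
all-order estimates near $\scri$ were developed by Gajic and Warnick
\cite{GajicWarnick} to define quasinormal modes in Gevrey spaces. Here
a time-dependent weight lets us follow the radius of analyticity.

In what follows, upper signs refer to the outer region and lower signs
to the inner region. Define
\begin{equation}
\label{ZX}
Z=\p_x-g\,\p_t,\qquad g=\frac{\pm1-H}{P},\qquad
X=2\p_t\pm PZ=(1\pm H)\p_t\pm P\p_x .
\end{equation}
$Z$ is the $x$-derivative at fixed retarded or advanced time, and it
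commutes with $\p_t$. As $P\p_x+H\p_t=PZ\pm\p_t$,
Eq.~(\ref{factored}) becomes
\begin{equation}
\pm2Z\dot\psi+Z(PZ\psi)=V\psi .
\end{equation}
Let $\psi_k=Z^k\psi/k!$, with $\psi_k=0$ for $k<0$. We apply
$Z^{k-1}/k!$ for $k\ge1$. Since $P$ is a quartic and $V$ a quadratic
polynomial, the result is
\begin{equation}
X\psi_k\pm kP'\psi_k=\pm S_k,\qquad
S_k=\frac1k\sum_{i=0}^2\frac{V^{(i)}}{i!}\psi_{k-1-i}
-\sum_{i=2}^4(k+1-i)\frac{P^{(i)}}{i!}\psi_{k+1-i},
\end{equation}
where
\begin{equation}
\label{source}
|S_k|\le Ck\left(1+\frac\ell k\right)^2
\left(|\psi_{k-1}|+|\psi_{k-2}|+|\psi_{k-3}|\right).
\end{equation}
For a weight $w(t,x)>0$, the function $y_k=w^k\psi_k$ obeys
\begin{equation}
\label{transport}
Xy_k+k\gamma y_k=\pm w^kS_k,\qquad \gamma=\pm P'-\frac{Xw}{w}.
\end{equation}

In the outer region we choose $w=(x+\eta)D$ with
$\eta=\epsilon e^{-\epsilon t}$. Using $1+H\ge1\ge D$ and
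$\epsilon\ge\eta$, we find
\begin{equation}
\gamma=\frac{(x^2+2x\eta)D+(1+H)\epsilon\eta}{x+\eta}\ge w .
\end{equation}
In the inner region we choose $w=x^2$, which gives
$\gamma=-x^2D'\ge(1-\mu)w$. In both regions, for
$0\le t\le1/\epsilon$,
\begin{equation}
\label{weight}
c(x+\epsilon)\le w\le x+\lambda\le2 .
\end{equation}

Let $B_k$ be the maximum of $|y_k|$ over one region and over
$0\le t\le1/\epsilon$. Suppose it is attained at a point with $t>0$.
The integral curve of $X$ through that point stays in the region
towards the past, so $y_kXy_k\ge0$ there. Then (\ref{transport}) gives
$k\gamma|y_k|\le w^k|S_k|$ at that point. With (\ref{source}), and
allowing also for a maximum at $t=0$, we obtain
\begin{equation}
\label{recursion}
B_k\le\max\left\{\max_{t=0}|y_k|,\;
C\left(1+\frac\ell k\right)^2(B_{k-1}+B_{k-2}+B_{k-3})\right\}.
\end{equation}

We use this with $\psi$ replaced by the solution $\p_t^j\psi$. In
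App.~\ref{appendix:initial} we show that
\begin{equation}
\label{initial}
|\p_t^j\p_x^k\psi(0,x)|\le
CAe^{-\rho\ell/2}K^{j+k}\,j!\,k!\,(x+\lambda)^{-k},
\end{equation}
and that $\p_x$ and $Z$ may be exchanged in bounds of this form. Put
$A_j=CA\epsilon^{-1}e^{-\rho\ell/4}K^jj!$ with $C$ and $K$ large
enough. By (\ref{initial}) and (\ref{weight}), the first entry in
(\ref{recursion}) is at most $A_jK^k$. By (\ref{initial}) and
(\ref{pointwise}), with $t\le1/\epsilon$ and $W\le C/\epsilon$, we
have $B_0\le A_j$. Since
$\prod_{i=1}^k(1+\ell/i)=\binom{k+\ell}{k}$, induction on $k$ gives
\begin{equation}
B_k\le A_jK_1^k\binom{k+\ell}{k}^2,
\end{equation}
with $K_1$ independent of $j$, $k$ and $\ell$. Finally we use
$\binom{k+\ell}{k}\le s^{-k}(1+s)^{k+\ell}$ with $s=\rho/16$, insert
the lower bound in (\ref{weight}), and exchange $Z$ for $\p_x$.

In summary, {\em for analytic data and $0<\epsilon\le\lambda\le1$,
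\begin{equation}
\label{analytic}
|\p_t^j\p_x^k\psi_{\ell m}(t,x)|\le
\frac{CA}{\epsilon}\,e^{-\rho\ell/8}\,
\frac{K^{j+k}\,j!\,k!}{(x+\epsilon)^{k}}
\end{equation}
for all $j,k\ge0$, $0\le x\le1$ and $0\le t\le1/\epsilon$.} The
spacing $\Delta x\sim x+\epsilon$ that this calls for is $n=1$
stretching for $R\ll1/\epsilon$, and $n=2$ compactification beyond.


\section{Numerical error}
\label{section:error}

\subsection{Numerical method}

We divide $[0,1]$ into $J$ cells with nodes $0=x_0<x_1<\dots<x_J=1$.
From now on $\epsilon=x_1$, and $\Rm=1/\epsilon$ is the radius of the
outermost finite node. It is not a boundary, as the first cell extends
to $\scri$. We assume that, for some fixed $\theta>1$,
\begin{equation}
\label{admissible}
x_i\le\theta x_{i-1}\quad(i\ge2),\qquad x_{J-1}\le1-\epsilon .
\end{equation}
This includes a single spectral domain, for which $J=\Rm=1$. It also
includes the grids with $\Delta R\sim R^n$, given for $1\le i\le J$ by
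\begin{equation}
\label{grids}
x_i=\begin{cases}
(J+1-i)^{-1/(1-n)}, & 0\le n<1,\\
2^{i-J}, & n=1,\\
(i/J)^{1/(n-1)}, & 1<n\le2 .
\end{cases}
\end{equation}
These have $\Rm=J^{1/|n-1|}$ for $n\ne1$, and $\Rm=2^{J-1}$ for $n=1$.
In \cite{CGH} the CFL condition ties the slicing to the grid. We keep
them separate, so that $n$ refers to the grid and
$\epsilon\le\lambda\le1$ is free, and return to the CFL condition in
Sect.~\ref{section:cost}.

Let $\cal S$ be the space of continuous functions that are polynomials
of degree at most $p\ge1$ on each cell. Its dimension is $N=Jp+1$. We
keep the multipoles with $\ell\le p$, and define
$\tilde\Psi=\sum\tilde\psi_{\ell m}Y_{\ell m}$ by
$\tilde\psi(t)\in\cal S$ and
\begin{equation}
\label{galerkin}
(\ddot{\tilde\psi},v)_W+b(\dot{\tilde\psi},v)+(\tilde\psi,v)_*=0
\qquad\hbox{for all }v\in{\cal S}.
\end{equation}
The exact solution obeys the same identity, because $P$ vanishes at
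both ends. Taking $v=\dot{\tilde\psi}$ shows that $E[\tilde\psi]$ does
not increase.

The numerical initial data are $\Pi\psi(0)$ and $\Pi\dot\psi(0)$. Here
$\Pi u\in\cal S$ agrees with $u$ at $x=0$, and $(\Pi u)'$ is the
cellwise $L^2$ projection of $u'$ onto polynomials of degree $p-1$.
Thus $\Pi$ is bounded in $H^1$, uniformly in the grid and in $p$.

The ingredients of this method are familiar. Geometric grids with
increasing degree are the standard way to resolve corner singularities
\cite{GuiBabuska}, polynomials in $1/R$ are used as infinite elements
in acoustics \cite{Astley}, and exponential clustering at $\scri$ is
used in spectral codes \cite{AnMR}.

We show in App.~\ref{appendix:inverse} that every $v\in\cal S$ satisfies
\begin{equation}
\label{inverse}
\|v\|\le C\|v\|_*,\qquad
\|v'\|\le Cp^2\epsilon^{-1}\|v\|_*,\qquad
\max|v|\le Cp^2\epsilon^{-1/2}\|v\|_* .
\end{equation}
In the rest of this section constants may also depend on $\theta$ and
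on the data, but never on $J$, $p$, $\epsilon$, $\lambda$ or $t$.

\subsection{Error up to time $\Rm$}

Let the data be analytic and $t\le1/\epsilon$. By (\ref{analytic}),
$\p_t^j\psi'$ for $j\le2$ extends holomorphically to distance
$(x_{i-1}+\epsilon)/2K$ from the cell $[x_{i-1},x_i]$, and is bounded
there by $CA\epsilon^{-2}e^{-\rho\ell/8}$. By (\ref{admissible}) this
distance is at least a fixed fraction of the length of the cell.

Bernstein's theorem \cite{Trefethen} states that a function which is
holomorphic and bounded by $B$ in the ellipse with foci $\pm1$ and sum
of semi-axes $r>1$ differs on $[-1,1]$ by at most $2Br^{-k}/(r-1)$
from a polynomial of degree $k$. We can apply it on every cell with
the same $r$. For $\zeta=\psi-\Pi\psi$, which vanishes at $x=0$, this
gives
\begin{equation}
\|\p_t^j\zeta'\|+\max|\p_t^j\zeta|\le\delta\equiv
CA\epsilon^{-2}e^{-\rho\ell/8-cp},\qquad j\le2 .
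\end{equation}

The remaining part of the error, $\chi=\tilde\psi-\Pi\psi$, has zero
initial data and obeys
\begin{equation}
(\ddot\chi,v)_W+b(\dot\chi,v)+(\chi,v)_*
=(\ddot\zeta,v)_W+b(\dot\zeta,v)+(\zeta,v)_* .
\end{equation}
We set $v=\dot\chi$, integrate in time, and integrate the last term by
parts:
\begin{equation}
E[\chi](t)\le(\zeta,\chi)_*+\int_0^t\left[(\ddot\zeta,\dot\chi)_W
+b(\dot\zeta,\dot\chi)-(\dot\zeta,\chi)_*\right]dt .
\end{equation}
By (\ref{coeff1}), each of the four bilinear terms is at most
$C(\ell+1)\epsilon^{-1/2}\delta\,E[\chi]^{1/2}$. Taking the maximum
over $t\le1/\epsilon$, and then using (\ref{inverse}), we find
\begin{equation}
E[\chi]^{1/2}\le C(\ell+1)\epsilon^{-3/2}\delta,\qquad
\max|\chi|\le C(\ell+1)p^2\epsilon^{-2}\delta .
\end{equation}
As $|Y_{\ell m}|\le\sqrt{2\ell+1}$, these bounds can be summed over
$\ell\le p$ and $m$. By (\ref{analytic}), the omitted multipoles
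contribute at most $CA\epsilon^{-2}e^{-cp}$ to either norm. The total
error is therefore at most $CA\epsilon^{-4}e^{-cp}$, with $C$ and $c$
depending only on $\mu$, $\rho$ and $\theta$.

Now let the data be merely smooth. We expand them in Legendre
polynomials of $2x-1$ and in spherical harmonics, and truncate both
series at degree $q$. The truncated data obey (\ref{data}) with
$\rho=1$ and $A\le Ce^{C_0q}$. With $q=\lceil cp/2C_0\rceil$ they are
evolved with error at most $C\epsilon^{-4}e^{-cp/2}$. For the
remainder, smoothness gives
$\sum_{\ell m}(\ell+1)(\|\psi\|_{H^1}+\|\dot\psi\|_{H^1})\le C_kq^{-k}$
at $t=0$, for every $k$. By the decrease of energy, (\ref{pointwise})
and (\ref{inverse}), its exact and numerical evolutions are each
bounded by $C_kp^2\epsilon^{-1}q^{-k}$ in both norms.

In summary, {\em on every grid (\ref{admissible}) and every slicing
with $\epsilon\le\lambda\le1$,
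\begin{equation}
\label{finite}
\max_{[0,1]\times S^2}|\tilde\Psi-\Psi|+E[\tilde\Psi-\Psi]^{1/2}
\le\Rm^4\,\delta_p\qquad\hbox{for }0\le t\le\Rm .
\end{equation}
The sequence $\delta_p>0$ depends only on the data, $\mu$ and
$\theta$. It decreases faster than any power of $p$, and
$\delta_p\le Ce^{-cp}$ for analytic data.} The case $n=1$,
$\lambda=\epsilon$ is the switch from $n=1$ to $n=2$ proposed in
\cite{CGH}.

\subsection{Error for all times}
\label{section:alltime}

In this and the next two subsections we set $\lambda=1$, so that the
exact solution does not depend on the grid. We use the known decay of
that solution. On Schwarzschild and subextremal Reissner-Nordstr\"om
spacetime, a solution whose hyperboloidal data are smooth up to the
horizon and $\scri$ obeys
\begin{equation}
\label{decay}
E[\Psi](t)\le C(1+t)^{-2},\qquad |\Psi|\le C(1+t)^{-1/2}.
\end{equation}
These are the basic rates of the $r^p$ method of Dafermos and
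Rodnianski \cite{rp}. Stronger rates are proved for these spacetimes
in \cite{AAG1}.

The numerical energy cannot increase after $t=\Rm$. By (\ref{finite})
and (\ref{decay}), therefore,
$E[\tilde\Psi]^{1/2}\le C\Rm^{-1}+\Rm^4\delta_p$ for all $t\ge\Rm$.
From (\ref{inverse}) and
$\sum_{\ell\le p}\sum_mY_{\ell m}^2=(p+1)^2/4\pi$ we have
$|\tilde\Psi|\le Cp^3\Rm^{1/2}E[\tilde\Psi]^{1/2}$. We bound $\Psi$ by
(\ref{decay}) for $t\ge\Rm$, and use (\ref{finite}) for $t\le\Rm$. The
largest error anywhere to the future of the initial slice then obeys
\begin{equation}
\label{alltime}
{\cal E}\equiv\sup_{t\ge0}\,\max_{[0,1]\times S^2}|\tilde\Psi-\Psi|
\le Cp^3\left(\Rm^{9/2}\delta_p+\Rm^{-1/2}\right).
\end{equation}

Now let $n=1$. For analytic data we take $p=\lceil C_1J\rceil$, with
$C_1$ so large that $\delta_p\le C\Rm^{-5}$. Then $N$ is of order
$J^2$, and ${\cal E}\le CJ^32^{-J/2}$. For smooth data and large $p$
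we take the largest $J\le p$ for which $\Rm^5\delta_p\le1$. Then
$N\le p^2+1$, and $\Rm$ grows faster than any power of $p$.

In summary, {\em with these choices the $n=1$ method converges
uniformly in space and time, including the horizon and $\scri$. For
smooth data $\cal E$ decreases faster than any power of $N$, and for
analytic data}
\begin{equation}
\label{rootexp}
{\cal E}\le Ce^{-c\sqrt N}.
\end{equation}

\subsection{Power-law tails}

Let $f(t)=\psi_{\ell m}(t,x_*)$ be one multipole seen by an observer
at fixed $x_*\in[0,1]$. We say that it has a tail if
\begin{equation}
\label{tail}
f(t)=Qt^{-\beta}\left[1+O(t^{-\sigma})\right],\qquad
Q\ne0,\quad\beta\ge1,\quad0<\sigma\le1 .
\end{equation}
Angelopoulos, Aretakis and Gajic \cite{AAG2} have proved that this is
the generic behaviour of the monopole. If its Newman-Penrose constant
is nonzero, then $\beta=1$ at $\scri$ and $\beta=2$ at finite radius.
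For generic data that vanish near $\scri$, $\beta=2$ at $\scri$ and
$\beta=3$ at finite radius. The Newman-Penrose constant is a multiple
of $Z\psi_{00}$ at $x=0$, so generic analytic data also have a tail.

We assume (\ref{tail}), with $Q>0$ for definiteness, and allow
constants to depend on $f$. Fix $t_0\ge1$ so that
$f\ge Qt^{-\beta}/2$ for $t\ge t_0$. With $\tilde f$ the numerical
signal, we define the time at which the tail is lost by
\begin{equation}
t_l=\inf\{t\ge t_0:\ |\tilde f(t)-f(t)|>f(t)/2\}.
\end{equation}
By (\ref{finite}), $t_l\ge\Rm$ whenever
$\sqrt{4\pi}\,\Rm^{4+\beta}\delta_p\le Q/4$.

For an upper bound we integrate the numerical solution in time. Time
integrals are the tool used in \cite{AAG2} to find the continuum tail.
The point here is that the discrete solution can be integrated any
number of times, which is incompatible with a power law. Define
$u\in\cal S$ by
\begin{equation}
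(u,v)_*=-(\dot{\tilde\psi}(0),v)_W-b(\tilde\psi(0),v)
\qquad\hbox{for all }v\in{\cal S}.
\end{equation}
Integrating (\ref{galerkin}) shows that
$I\tilde\psi\equiv u+\int_0^t\tilde\psi\,dt$ is again a solution of
(\ref{galerkin}). We set $v=u$ and use (\ref{inverse}), together with
$\|v\|_W\le C\max|v|$. This bounds both $\|u\|_*$ and
$\|\tilde\psi(0)\|_W$, with the result
\begin{equation}
E[I\tilde\psi](0)^{1/2}\le\tau\,E[\tilde\psi](0)^{1/2},\qquad
\tau\equiv Cp^2\Rm\ge2 .
\end{equation}
The initial energy $E[\tilde\psi](0)$ is bounded independently of the
grid and of $p$. We iterate $k$ times, and use the decrease of energy
and (\ref{inverse}). It follows that $\tilde f$ is the $k$-th
derivative of a function bounded by $C\tau^{k+1}$ on $t\ge0$, with $C$
independent of $k$.

Let $\langle\tilde f\rangle$ be the mean of
$\tilde f(t_1+s_1+\dots+s_k)$ over the cube $0\le s_i\le t_1/k$. This
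is an average of $\tilde f$ over $[t_1,2t_1]$ with a nonnegative
weight. It is also a $k$-th difference quotient, with step $t_1/k$, of
the bounded function just found. For $t_1\ge2e\tau$ and
$k=\lfloor t_1/2e\tau\rfloor$ we therefore have
\begin{equation}
|\langle\tilde f\rangle|\le C\tau\left(\frac{2k\tau}{t_1}\right)^k
\le C\tau\exp\left(-\frac{t_1}{2e\tau}\right).
\end{equation}
If $t_1\ge t_0$ and $|\tilde f-f|\le f/2$ throughout $[t_1,2t_1]$,
then $\langle\tilde f\rangle\ge Q(2t_1)^{-\beta}/4$. For
$t_1=C_2\tau\ln\tau$ with $C_2$ large enough, these inequalities
contradict each other. Somewhere in that interval, therefore, the
error exceeds $f/2\ge Q(2t_1)^{-\beta}/4$.

In summary, {\em if the solution has a tail, then on every grid
(\ref{admissible}) and for every $p$,
\begin{equation}
\label{loss}
t_l\le Cp^2\Rm\ln(2p\Rm),\qquad
{\cal E}\ge c\left[p^2\Rm\ln(2p\Rm)\right]^{-\beta}.
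\end{equation}
If in addition the data are analytic and $p=\lceil C_1\ln(2\Rm)\rceil$
with $C_1$ large enough, then}
\begin{equation}
\label{lifetime}
\Rm\le t_l\le C\Rm\ln^3(2\Rm).
\end{equation}

For $n\ne1$ we have $p^2\Rm\le N^{\max(2,1/|n-1|)}$. So $t_l$ and
$1/\cal E$ grow at most as a power of $N$, however $N$ is divided
between $J$ and $p$. The same holds for a single domain.
Table~\ref{table:summary} collects the results.

The proof of (\ref{loss}) used the slicing only through the decrease
of energy, the boundedness of $H$ and $H'$, and the integrability of
$W>0$. It therefore applies equally to a tail evolved with
(\ref{galerkin}) on the matched slices $1-H\sim R^{-n}$, $1<n<2$, of
\cite{CGH}, for which $W\sim x^{n-2}$.

\begin{table}
\begin{tabular}{|c|c|c|c|}
\hline
Grid & $\Rm$ & Lifetime $t_l$ of the tail & Error $\cal E$ over all times\\
\hline
one domain & $1$ & $\le CN^2\ln N$ & $\ge c(N^2\ln N)^{-\beta}$\\
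$n\ne1$ & $J^a$ & $N^{a+o(1)}$ &
 between $N^{-\beta a+o(1)}$ and $N^{-a/2+o(1)}$\\
$n=1$ & $2^{J-1}$ & between $e^{c\sqrt N}$ and $e^{C\sqrt N}$ &
 between $e^{-C\sqrt N}$ and $e^{-c\sqrt N}$\\
\hline
\end{tabular}
\caption{\label{table:summary} Consequences of (\ref{alltime}),
(\ref{loss}) and (\ref{lifetime}) at large $N$, for analytic data with
a tail. Here $a=1/|n-1|$. In the last two rows
$p=\lceil C_1\ln(2\Rm)\rceil$.}
\end{table}

\subsection{Lower bound for stationary schemes}

We next ask if a different method could improve on (\ref{rootexp}). By
a stationary linear scheme with $N_s$ unknowns we mean any rule that
produces the signal as
\begin{equation}
\label{scheme}
\tilde f(j\Delta t)=o^{\rm T}G^ju_0,\qquad j=0,1,2,\dots,
\end{equation}
where $0<\Delta t\le1$, $G$ is a complex $N_s\times N_s$ matrix, and
$o$ and $u_0$ are vectors. All of these may depend on the data. This
covers finite difference and spectral methods on any fixed grid, with
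any linear dissipation, absorbing layer or auxiliary boundary
variables. A semi-discrete scheme $\dot u={\cal L}u$ is included by
taking $G=e^{\Delta t{\cal L}}$. For (\ref{galerkin}), $N_s=2N$.

We use Kronecker's observation that for such a signal the matrix
$\tilde f(t_i+t_j)$ has rank at most $N_s$, because it is the product
of the rows $o^{\rm T}G^{t_i/\Delta t}$ and the columns
$G^{t_j/\Delta t}u_0$. Root-exponential rates are classical in
approximation by rational functions and exponential sums
\cite{Newman,Braess}, and a rank argument has been used to obtain such
a lower bound for power-law memory kernels \cite{Song}. The version
below needs only the asymptotics (\ref{tail}).

Let ${\cal E}_f=\sup_j|\tilde f(j\Delta t)-f(j\Delta t)|$. Put
$d=N_s^{-1/2}$ and $s_i=s_0\exp(id)$ for $i=0,\dots,N_s$, with $s_0$
large. Let $t_i$ be the multiple of $\Delta t$ nearest to $s_i$. The
matrix
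\begin{equation}
\tilde M_{ij}=Q^{-1}(s_is_j)^{\beta/2}\tilde f(t_i+t_j)
\end{equation}
has size $N_s+1$ and is therefore singular. We compare it with the
Toeplitz matrix
\begin{equation}
M_{ij}=\frac{(s_is_j)^{\beta/2}}{(s_i+s_j)^\beta}
=\kappa\big((i-j)d\big),\qquad
\kappa(\xi)=\left(2\cosh\frac\xi2\right)^{-\beta}.
\end{equation}
By (\ref{tail}), $|\tilde M_{ij}-M_{ij}|\le\nu M_{ij}$ with
$\nu=C(s_0^{-\sigma}+{\cal E}_fs_{N_s}^\beta)$. The row and column
sums of $M$ are at most $C/d$. Hence $\|\tilde M-M\|\le C\nu/d$ in the
Euclidean operator norm.

Euler's beta integral gives the Fourier transform
$\hat\kappa(\omega)=|\Gamma(\beta/2+{\rm i}\omega)|^2/\Gamma(\beta)$.
This is positive, and by Stirling's formula it is at least
$ce^{-\pi|\omega|}$ when $\beta\ge1$. By Poisson summation, for
$|\vartheta|\le\pi$,
\begin{equation}
\sum_{j\in\mathbb Z}\kappa(jd)e^{-{\rm i}j\vartheta}
=\frac1d\sum_{j\in\mathbb Z}
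\hat\kappa\left(\frac{\vartheta+2\pi j}{d}\right)
\ge\frac cd\,e^{-\pi^2/d}.
\end{equation}
By Parseval's identity the right-hand side is a lower bound for the
eigenvalues of $M$. As $\tilde M$ is singular, we must have
$\nu\ge ce^{-\pi^2\sqrt{N_s}}$. We choose
$s_0=C_3e^{\pi^2\sqrt{N_s}/\sigma}$, with $C_3$ so large that the
first term in $\nu$ supplies at most half of this. The second term
must supply the rest, and $s_{N_s}=s_0e^{\sqrt{N_s}}$.

In summary, {\em if $f$ has a tail, every stationary linear scheme has
error
\begin{equation}
\label{lower}
{\cal E}_f\ge c\,\exp\left[-\left(\pi^2+\beta
+\frac{\beta\pi^2}{\sigma}\right)\sqrt{N_s}\right],
\end{equation}
where $c$ depends only on $f$.} Comparing with (\ref{rootexp}), we see
that for generic analytic data a number of unknowns of order
$\ln^2(1/{\cal E})$ is sufficient for each multipole, and is necessary
already for the monopole.

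\subsection{Stability condition and cost}
\label{section:cost}

It remains to discretise time. We take the $n=1$ grid, any
$\epsilon\le\lambda\le1$, and $p=\lceil C_1J\rceil$. On a cell of
length $h$ we have $P\le4h^2$ and
$1/h\le C/(x+\epsilon)\le C(\lambda/\epsilon)W$. Also $V\le Cp^2$. The
inequality (\ref{markov}) then gives, for $u,v\in\cal S$,
\begin{equation}
\|v\|_*\le Cp^2\|v\|_W,\qquad
|b(u,v)|\le Cp^2(\lambda/\epsilon)\|u\|_W\|v\|_W .
\end{equation}
So the generator $\cal L$ of (\ref{galerkin}), acting on
$(\tilde\psi,\dot{\tilde\psi})$, has energy norm at most
$\Lambda=Cp^2\lambda/\epsilon$.

Let $\Delta t\le1/\Lambda$, and let $G$ be the Taylor polynomial of
$e^{\Delta t{\cal L}}$ of degree $p$. It differs from the contraction
$e^{\Delta t{\cal L}}$ by at most $2/(p+1)!$. If $2k\le(p+1)!$, it
follows that
\begin{equation}
\|G^k-e^{k\Delta t{\cal L}}\|\le
\left(1+\frac2{(p+1)!}\right)^k-1\le\frac{4k}{(p+1)!}.
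\end{equation}
Any $t\le\Rm$ is reached in $k\le\Lambda\Rm+1\le Cp^24^J$ steps. The
time-stepping error thus decreases faster than any exponential of $p$,
and by (\ref{inverse}) it does so also pointwise. Hence (\ref{finite})
holds for the fully discrete scheme at large $J$.

For $\lambda=\epsilon$ the condition on the explicit time step is
$\Delta t\le c/p^2$, with $c$ independent of $\Rm$. For $\lambda=1$
the step must be much smaller, but $G^k$ can be formed by repeated
squaring, with $O(p)$ products of matrices of size $2N$ for each
$\ell$. For $t>\Rm$, zero approximates $\Psi$ to within (\ref{rootexp}).
For analytic data, once the Galerkin matrices and projected data are
known, the multipoles on any slice, however late, can therefore be
found to accuracy $\cal E$ in $O(p^2N^3)=O(\ln^8(1/{\cal E}))$
operations of exact arithmetic.


\section{Conclusions}
\label{section:conclusions}

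Including $\scri$ in the numerical domain removes the outer boundary,
but leaves a limit on the duration of a simulation. For the Galerkin
method studied here that limit is set, up to powers of $p$ and
logarithms, by the radius of the outermost finite node. The cost of
moving that node outwards is a power of its radius for $n\ne1$, and
only the square of a logarithm for $n=1$.

The value $n=1$, which was preferred in \cite{CGH} on the basis of
spherical tests, is thus the only member of the family for which
convergence over all times is faster than algebraic. For analytic data
its rate $e^{-c\sqrt N}$ is also the best available to any stationary
linear scheme.

These results have limits. The constants in the exponents of
(\ref{rootexp}) and (\ref{lower}) do not match, and we have not tried
to optimise the power of $\Rm$ in (\ref{finite}). The upper bounds on
the error require increasing polynomial degree, and so they do not
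cover the fixed-order finite differences of \cite{CGH}. The lower
bound (\ref{lower}) does not apply to time-dependent grids such as
those of \cite{Homothetic}. Our proofs use a positive energy and a
nondegenerate horizon, which excludes Kerr and extremal black holes.

The analysis has three consequences for black hole perturbation codes.

a) To follow a tail up to time $t$, it suffices to place a node at
each doubling of the radius out to $R\sim t$, add one cell reaching
$\scri$, and use a degree of order $\ln t$. If explicit time stepping
is wanted, the slices (\ref{slices}) with $\lambda=1/\Rm$ match this
grid.

b) Spectral convergence on a single domain at a fixed final time does
not imply spectral convergence of the whole waveform. By (\ref{loss})
the Galerkin error over all times is at least
$c(N^2\ln N)^{-\beta}$.

c) Apart from the quoted results (\ref{decay}) and (\ref{tail}), we
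used only that $V$ is a polynomial of degree at most two, with
coefficients $O((\ell+1)^2)$ and $V\ge(1-\mu)x$. The Regge-Wheeler
potential $V=\ell(\ell+1)-3x$, $\ell\ge2$, has these properties, so
(\ref{analytic}) and (\ref{finite}) also hold for axial gravitational
perturbations of Schwarzschild.


\appendix

\section{Derivatives on the initial slice}
\label{appendix:initial}

Eq.~(\ref{initial}) is a Cauchy-Kovalevskaya estimate in which we
track $\lambda$ and $\ell$. Let $\Omega_s$ be the union over
$x\in[0,1]$ of the discs $|z-x|<s(x+\lambda)$, and let $|\cdot|_s$ be
the supremum norm on $\Omega_s$. Put $\bar s=\min(\rho,1-\mu)/8$. On
the disc about $x$ with $s\le\bar s$ we have $|z|\le2(x+\lambda)$ and
$|1-\mu z|\ge c$, while $|z+\lambda|$ and $|\lambda+(1+\lambda)z|$ are
comparable to $x+\lambda$. On that disc, therefore,
\begin{equation}
|W^{-1}|+|P'|\le C(x+\lambda),\quad |P|\le C(x+\lambda)^2,\quad
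|H|+|H'|\le C,\quad |V|\le C(\ell+1)^2 .
\end{equation}
Let $f_i=\p_t^i\psi(0,\cdot)$. We solve (\ref{wave}) for $\ddot\psi$,
differentiate $i$ times in $t$, and use Cauchy's estimate on discs of
radius $d(x+\lambda)$, where $0<d<s$. This gives
\begin{equation}
|f_{i+2}|_{s-d}\le C\left[d^{-1}|f_{i+1}|_s
+(d^{-2}+\ell^2)|f_i|_s\right].
\end{equation}
Fix $j\ge1$ and take $d=\bar s/2j$. Induction on $i\le j$ for the
quantities $|f_i|_{\bar s-id}$, starting from (\ref{data}), yields
\begin{equation}
|f_j|_{\bar s/2}\le Ae^{-\rho\ell}\,[C(j+\ell)]^j
\le Ae^{-\rho\ell/2}K^jj! .
\end{equation}
In the last step we used
$(j+\ell)^j\le j!\,(2/\rho)^je^{\rho(j+\ell)/2}$. One more application
of Cauchy's estimate gives (\ref{initial}).

To exchange $\p_x$ and $Z$, suppose that at a point $(t,x)$, for some
$0<L\le x+\lambda$ and all $j,k$,
\begin{equation}
\label{form}
|\p_t^j\p_x^k\psi|\le BK^{j+k}\,j!\,k!\,L^{-k}.
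\end{equation}
The Taylor series $\Phi(s,\xi)$ of $\psi(t+s,x+\xi)$ then converges,
with $|\Phi|\le4B$, for complex $|s|\le1/2K$ and $|\xi|\le L/2K$. In
the outer and inner regions respectively,
\begin{equation}
g=\frac{2(1+\lambda)}{(x+\lambda)D},\qquad
g=-\frac{2[\lambda+(1+\lambda)x]}{x^2(x+\lambda)(1-\mu x)} .
\end{equation}
In each case $g$ is holomorphic and bounded by $C/(x+\lambda)$ on the
disc of radius $\bar s(x+\lambda)$ about $x$. Hence
${\cal G}(\xi)=\int_x^{x+\xi}g\,dz$ obeys $|{\cal G}|\le C|\xi|/L$
there.

By the chain rule, $\p_t^jZ^k\psi(t,x)$ is the derivative
$\p_s^j\p_\xi^k$ of $\Phi(s-{\cal G}(\xi),\xi)$ at the origin. This
function is holomorphic and bounded by $4B$ for $|s|\le1/K'$ and
$|\xi|\le L/K'$, where $K'$ depends only on $K$, $\mu$ and $\rho$.
Cauchy's estimate gives (\ref{form}) with $Z$, $4B$ and $K'$ in place
of $\p_x$, $B$ and $K$. The converse follows in the same way, starting
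from the series with coefficients $\p_t^jZ^k\psi/(j!\,k!)$ and
reversing the sign of $\cal G$.


\section{Inequalities for piecewise polynomials}
\label{appendix:inverse}

Integrating $[x(1-x)v^2]'$ over $[0,1]$ gives
\begin{equation}
\|v\|^2\le2\int_0^1xv^2dx+2\|v\|\,\|x(1-x)v'\| .
\end{equation}
With (\ref{coeff2}) this implies the Hardy inequality
$\|v\|^2\le4(1-\mu)^{-1}\|v\|_*^2$, which is the first part of
(\ref{inverse}).

A polynomial of degree $p$ on a cell of length $h$ obeys \cite{Schwab}
\begin{equation}
\label{markov}
\|v'\|_{L^2({\rm cell})}\le2\sqrt3\,p^2h^{-1}\|v\|_{L^2({\rm cell})} .
\end{equation}
We use this on the first and last cells, which have $h\ge\epsilon$ by
(\ref{admissible}). All other cells lie in $[\epsilon,1-\epsilon]$,
where $P\ge\epsilon^2/4$. This proves the second part of
(\ref{inverse}).

For the third part we use $\max|v|\le\|v\|+\int_0^1|v'|\,dx$. By
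(\ref{markov}), each end cell contributes at most
$Cp^2\epsilon^{-1/2}\|v\|$ to the integral. The other cells, if there
are any, together contribute at most
$\|v\|_*(\int_\epsilon^{1-\epsilon}dx/P)^{1/2}\le
C\epsilon^{-1/2}\|v\|_*$.


\end{document}
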